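\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{wn}[tw]{Corollary}
\theoremstyle{remark}
\newtheorem{uw}[tw]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Mob}{M\"{o}bius strip}
\numberwithin{equation}{section}

\begin{document}

\title[The intersection formula for twists]{A short proof of the intersection formula for Dehn twists on nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stukow computed the geometric intersection number $I(t_a^n(b),b)$ for generic two--sided
circles $a$ and $b$ on a nonorientable surface. It equals $|n|I(a,b)^2$ minus a sum of
squares, one for each band of parallel one--sided segments of $b$. We give a short proof of
this formula, assuming only the bigon criterion. The main point is that a band contains at
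most half of the segments. A single slide of each band then puts $t_a^n(b)$ in minimal
position with $b$. We also obtain the bound $I(t_a^n(b),b)\geq(|n|-\frac12)I(a,b)^2$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $N$ is a compact nonorientable surface, possibly with boundary and with
finitely many punctures. We write $I(a,b)$ for the geometric intersection number of circles
$a$ and $b$ on $N$. If $a$ is two--sided, $t_a$ denotes either of the two mutually inverse
Dehn twists about $a$.

\subsection{Background}
On an orientable surface one has the classical identity
\begin{equation}\label{eq:orient}
I(t_a^n(b),b)=|n|I(a,b)^2
\end{equation}
(see \cite{FLP} or Proposition 3.3 of \cite{PR}). To prove it, one twists a parallel copy of
$b$ and checks that the result forms no bigon with $b$.

On a nonorientable surface bigons do appear. Stukow found their source, the parallel
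one--sided segments of $b$, and determined the exact correction to \eqref{eq:orient}
(Theorem 3.3 of \cite{St}). His formula underlies the results of \cite{St} on relations
between twists and on the centre of the mapping class group. Its consequences are surveyed
in \cite{Paris}, and his analysis of segments is taken further in \cite{St2}.

The only proof we know of is the original one. It removes intersection points by a sequence
of reductions of two types, and then excludes further bigons case by case. This requires six
lemmas on joinable and double segments (Lemmas 3.4--3.9 of \cite{St}), as well as the
classification of two--sided circles on a Klein bottle.

One can also lift $t_a$ to the orientable double cover, where it becomes a product of two
twists of opposite signs. Ivanov's inequality (Lemma 4.2 of \cite{Iv}) then gives an
estimate, as noted in \cite{EGPS}, but not the exact value. The related count in Proposition
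2.2 of \cite{dP} subtracts one point for each arc joining twists of opposite signs. It has
no term for the cancellations between parallel arcs, which are responsible for the squares
below.

\subsection{Main results}
We prove Stukow's formula
\[I(t_a^n(b),b)=|n|I(a,b)^2-\sum_{i=1}^u k_i^2\]
under its original hypotheses (Theorem \ref{tw:main}). Here $k_1,\dots,k_u$ are the numbers
of segments in the bands of parallel one--sided segments of $b$.

The proof rests on the inequality $k_i\leq \frac12I(a,b)$ (Proposition \ref{prop:half}). We
slide each band off itself in the direction of the twist, which saves
$1+3+\dots+(2k_i-1)=k_i^2$ intersection points. The inequality ensures that the resulting
circle still meets $b$ every time it crosses an annulus around $a$. Hence a bigon could
leave this annulus only once, and it would then extend one of the bands, which are maximal.
The same inequality sharpens the lower bounds of \cite{St} (Corollary \ref{wn:bound}).

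The statement, the graph $\Gamma(a,b)$ and the fact that it has no cycles are due to Stukow,
and the circle we construct is essentially the end product of his reductions. The plan of
exhibiting a representative without bigons comes from the orientable case. What we add is
the inequality and the direct construction, which together replace the six lemmas, the
reductions and the case analysis. We do not revisit the algebraic applications in \cite{St}.

\section{Preliminaries}
We use the terminology of \cite{St}. Punctures are regarded as deleted, so disks and \Mob s
contain none unless we say otherwise. A \emph{circle} is a simple closed curve in the
interior of $N$. It is \emph{two--sided} if it has an annular neighbourhood, and
\emph{one--sided} otherwise. It is \emph{essential} if it bounds no disk, and \emph{generic}
if it bounds no disk, once punctured disk or \Mob. The number $I(a,b)$ is the least value of
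$|a'\cap b|$ over circles $a'$ isotopic to $a$.

A \emph{bigon} of transverse circles $a$ and $b$ is a disk which is bounded by an arc of $a$
and an arc of $b$, and whose interior misses $a\cup b$. The one result that we quote is the
classical bigon criterion (see \cite{Ep} and Lemma 3.1 of \cite{HS}).

\begin{prop}\label{prop:bigon}
Two transverse essential two--sided circles $a,b$ satisfy $|a\cap b|=I(a,b)$ exactly when
they have no bigon.\qed
\end{prop}

\section{Action of a Dehn twist on a two--sided circle}
In this section $a$ and $b$ are transverse generic two--sided circles with
$|a\cap b|=I(a,b)=m$.

\subsection{Definitions}
The points of $a\cap b$ cut $b$ into $m$ arcs, called \emph{segments}. A segment is
\emph{one--sided} or \emph{two--sided} according to the type of the circle obtained by
closing it up with an arc of $a$. Two one--sided segments, possibly equal, are
\emph{adjacent} through $\Delta$ if $\Delta$ is a component of $N\setminus(a\cup b)$ which
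is an open disk with four sides, namely these two segments and two arcs of $a$. The graph
$\Gamma(a,b)$ has a vertex for each one--sided segment and an edge for each such $\Delta$.
A priori it may have loops and multiple edges.

\begin{tw}[Stukow]\label{tw:main}
Suppose that the connected components of $\Gamma(a,b)$ have $k_1,\dots,k_u$ vertices. If $n$
is a nonzero integer, then
\[I(t_a^n(b),b)=|n|I(a,b)^2-\sum_{i=1}^u k_i^2.\]
\end{tw}

Both sides vanish if $m=0$, so from now on we assume $m\geq1$ and fix $n\neq0$.

\subsection{Adjacent segments}
Choose a regular neighbourhood $S_a$ of $a$ with coordinates in which
\[S_a=(\rr/m\zz)\times[0,1],\qquad b\cap S_a=(\zz/m\zz)\times[0,1].\]
After reversing the first coordinate if necessary, we may assume that
\[t_a^n(x,y)=(x+|n|my,\,y)\]
on $S_a$, and that $t_a^n$ is the identity on $M=\overline{N\setminus S_a}$.

We identify each segment with its part in $M$. Thus each of the $2m$ integer points of
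$\partial S_a$ is an end of exactly one segment. By a \emph{rectangle} we mean a piece of
$M$ cut along $b$ which is a disk bounded by two segments and two unit intervals of
$\partial S_a$. These intervals are its \emph{ends}. The edges of $\Gamma(a,b)$ are the
rectangles between one--sided segments.

Orient $\partial S_a$ as the boundary of $S_a$, so that $x$ increases along $y=0$ and
decreases along $y=1$. We call this direction \emph{forward}, and write $e+d$ for the point
at distance $d$ forward of $e\in\partial S_a$. We have the following criterion.
\begin{itemize}
\item[$(*)$] \emph{A segment $p$ is one--sided if and only if the forward directions at its
two ends point to the same side of $p$.}
\end{itemize}
Indeed, let $P$ be a thin strip around $p$ in $M$. The segment is two--sided exactly when
$S_a\cup P$ is orientable, that is, when one orientation of $\partial P$ runs forward along
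both ends of $P$. But in going round $\partial P$ we cross $p$ in opposite directions at its
two ends.

For a one--sided segment $p$, we call the side given by $(*)$ its \emph{front}. Suppose that
a rectangle lies in front of $p$, and let $q$ be the opposite segment. Both ends of the
rectangle run forward from $p$ to $q$, so $q$ is one--sided and the rectangle lies behind
$q$. In this situation we write $p\to q$. If $p$ has ends $e,e'$, then $q$ has ends
$e+1,e'+1$. In this way every edge of $\Gamma(a,b)$ is directed, and each vertex has at most
one outgoing and at most one incoming edge.

\subsection{Properties of $\Gamma(a,b)$}
\begin{prop}\label{prop:half}
Each component of $\Gamma(a,b)$ is a directed path with at most $m/2$ vertices.
\end{prop}

\begin{proof}
Each component is a directed path or a directed cycle. If the assertion fails, there is
therefore a walk $p_0\to p_1\to\cdots$, possibly with repetitions, in which $p_j$ is defined
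for all integers $0\leq j\leq m/2$. Let $R_j$ be the rectangle from $p_j$ to $p_{j+1}$.

\textsc{Case 1:} \emph{the ends of $p_0$ lie on the same component $\alpha$ of
$\partial S_a$.} We can write them as $e$ and $e+d$ with $0<d\leq m/2$. Then $p_d$ has ends
$e+d$ and $e+2d$. It shares an end with $p_0$, so $p_d=p_0$ and $2d=m$. Hence
$R_0,\dots,R_{d-1}$ close up to an interval bundle over a circle, and their ends cover
$\alpha$ exactly once. Having connected boundary, this bundle is a \Mob. This is impossible,
since $a$ is generic.

\textsc{Case 2:} \emph{the ends of $p_0$ are $(x,0)$ and $(x',1)$.} Then $p_j$ joins
$(x+j,0)$ to $(x'-j,1)$. Choose $0\leq s\leq m-1$ with $s\equiv x'-x\pmod m$.

If $s=2j$, then $p_j$ joins the two ends of the arc $\{x+j\}\times[0,1]$ of $b$. Their union
is all of $b$, so $b$ is one--sided, a contradiction.

If $s=2j+1$, then $j+1\leq m/2$, so $R_j$ is defined. Put $J=[x+j,x+j+1]$. The ends of $R_j$
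are $J\times\{0\}$ and $J\times\{1\}$, and $p_j$ joins opposite corners of the square
$J\times[0,1]$. Hence $R_j\cup(J\times[0,1])$ is a \Mob. Its boundary lies in $b$ and so
equals $b$. This is impossible, since $b$ is generic.
\end{proof}

\subsection{Proof of Theorem \ref{tw:main}}
\subsubsection*{Construction of $c$}
In $M$ the circle $t_a^n(b)$ coincides with $b$. In $S_a$ it consists of $m$ straight arcs,
which we call \emph{strands}. They lift to the line segments from $(i,0)$ to $(i+|n|m,1)$ in
$\rr\times[0,1]$, where $i\in\zz$.

By Proposition \ref{prop:half}, we can number each component of $\Gamma(a,b)$ from the
front, as $p_k\to\dots\to p_1$. These segments and the rectangles between them form a
\emph{band} in $M$ (a single arc if $k=1$). The bands are disjoint from each other and from
the two--sided segments. Now move the arcs of $t_a^n(b)\cap M$, keeping them disjoint and
keeping their ends on $\partial S_a$, as follows (see Figure \ref{fig:slide}).
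\begin{itemize}
\item Attach to each band a thin collar in front of $p_1$, and slide all the segments of the
band forward into this collar, past the original position of $p_1$.
\item Push each two--sided segment slightly off itself, to either side.
\end{itemize}
Meanwhile keep the strands straight and let their ends follow. The ends never pass one
another, so the strands stay disjoint. We obtain a circle $c$ isotopic to $t_a^n(b)$ which
misses $b$ in $M$. (Its corners on $\partial S_a$ can be rounded off.)

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.5cm,y=1cm]
\fill[gray!20] (1,-1.3) rectangle (3,0);
\draw[->] (0.3,0)--(6,0) node[right]{\small forward};
\foreach \x in {1,...,5} {\draw (\x,-1.3)--(\x,1.5);}
\foreach \x in {3.12,3.24,3.36} {\draw[very thick] (\x,-1.3)--(\x,0)--++(2.4,1.2);}
\node[below] at (1,-1.3) {$p_3$};
\node[below] at (2,-1.3) {$p_2$};
\node[below] at (3,-1.3) {$p_1$};
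\node at (0.55,0.75) {$S_a$};
\node at (0.55,-0.65) {$M$};
\node[right] at (3.36,-0.65) {$c$};
\end{tikzpicture}
\caption{One end of a band (shaded) after the slide. The thin vertical lines belong to $b$.}
\label{fig:slide}
\end{figure}

\subsubsection*{Counting $c\cap b$}
Each of the $2m$ ends $e$ has moved forward by a signed distance which is not an integer.
Let $w(e)$ be the element of $\zz+\frac12$ nearest to this distance. Both ends of the segment
$p_j$ of a band have $w=j-\frac12$. By $(*)$, the two ends of a two--sided segment have
$w=\frac12$ and $w=-\frac12$.

Consider the strand whose ends were $e=(i,0)$ and $e'=(i+|n|m,1)$. It now runs from
$(x_0,0)$ to $(x_1,1)$, where $x_0$ and $x_1$ differ by less than $\frac12$ from the
half--integers $i+w(e)$ and $i+|n|m-w(e')$ respectively. The difference of these
half--integers is
\[\ell=|n|m-w(e)-w(e'),\]
and we claim that $\ell\geq1$. If $m\geq2$, then Proposition \ref{prop:half} gives
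$w\leq(m-1)/2$ at every end. If $m=1$, then $e$ and $e'$ are the ends of the only segment,
which is two--sided, so $w(e)+w(e')=0$. This proves the claim.

It follows that $x_0<x_1$, and that the strand meets $b$ in exactly $\ell$ points. In
particular:
\begin{itemize}
\item[(A)] every strand of $c$ meets $b$;
\item[(B)] a strand of $c$, followed from either end, drifts in the forward direction of
the component of $\partial S_a$ on which it starts.
\end{itemize}
Summing over the $m$ strands, in which the contributions of each two--sided segment cancel,
we get
\begin{equation}\label{eq:count}
|c\cap b|=|n|m^2-\sum_{i=1}^u\sum_{j=1}^{k_i}(2j-1)=|n|m^2-\sum_{i=1}^u k_i^2.
\end{equation}

\subsubsection*{Minimality of $c\cap b$}
Suppose that $b$ and $c$ have a bigon $\Delta$, with sides $\beta\subset b$ and
$\gamma\subset c$. Its two vertices lie in the interior of $S_a$.

Since $a$ is essential, $\Delta\cap\partial S_a$ consists of arcs. Each of them joins
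$\beta$ to $\gamma$. Otherwise an outermost arc would cut off a bigon between a component of
$\partial S_a$ and $b$ or $c$. Proposition \ref{prop:bigon} forbids this, because each
component of $\partial S_a$ meets each of $b$ and $c$ in $m$ points, and
$I(a,c)=I(a,t_a^n(b))=I(a,b)=m$.

The interior of $\gamma$ misses $b$, so by (A), $\gamma$ contains no whole strand. Nor can
$\gamma$ lie within a strand, for then $\Delta$ would lie in $S_a$ and lift to a bigon with
straight sides in $\rr\times[0,1]$. So $\gamma$ contains exactly one arc $q$ of $c\cap M$.
Consequently $\partial S_a$ cuts $\Delta$ into two triangles in $S_a$ and a quadrilateral
$Q\subset M$, which lies between $q$ and a segment $p$ of $b$.

Each triangle lifts to a Euclidean triangle with its base on the boundary of the strip, one
side vertical and one side on a strand. By (B), its base runs forward from $q$ to $p$. Thus
the forward directions at both ends of $q$ point into $Q$. By $(*)$, $q$ was obtained by
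sliding a one--sided segment, so it lies in the collar of some band $p_k\to\dots\to p_1$.
The part of the collar between $p_1$ and $q$ lies behind $q$, while $Q$ lies in front of
$q$. Their union is a rectangle in front of $p_1$. Hence $p_1\to p$, although $p_1$ has no
outgoing edge.

This contradiction shows that $b$ and $c$ have no bigon. By Proposition \ref{prop:bigon},
$I(t_a^n(b),b)=|c\cap b|$, and \eqref{eq:count} completes the proof.\qed

\subsection{Further remarks}
\begin{wn}\label{wn:bound}
For generic two--sided circles $a,b$ and every integer $n\neq0$,
\[\bigl(|n|-\tfrac12\bigr)I(a,b)^2\leq I(t_a^n(b),b)\leq|n|I(a,b)^2.\]
\end{wn}

\begin{proof}
There are $m$ segments in all, so Proposition \ref{prop:half} gives
$\sum k_i^2\leq\frac m2\sum k_i\leq\frac12m^2$. Now apply Theorem \ref{tw:main}.
\end{proof}

\begin{uw}
The corollary implies the three assertions of Proposition 3.14 of \cite{St}. For $m=1$ it
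gives $I(t_a^n(b),b)=|n|$, since this number is an integer. The bounds $I(t_a^n(b),b)\geq m$
and $I(t_a^n(b),b)\geq(|n|-1)m^2+2m-2$ then follow from $\frac12m^2\geq m$ for $m\geq2$ and
from $\frac12m^2\geq2m-2$.
\end{uw}

\begin{thebibliography}{99}
\bibitem{dP} R.~de Pool, \emph{Braided multitwists}, Algebr. Geom. Topol. 25 (2025),
4185--4207. Cited from the preprint arXiv:2401.06026.

\bibitem{Ep} D.~B.~A. Epstein, \emph{Curves on 2--manifolds and isotopies}, Acta Math. 115
(1966), 83--107.

\bibitem{EGPS} V.~Erlandsson, M.~Gendulphe, I.~Pasquinelli and J.~Souto, \emph{Mapping class
group orbit closures for non-orientable surfaces}, arXiv:2110.02644.

\bibitem{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les
surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{HS} J.~Hass and P.~Scott, \emph{Intersections of curves on surfaces}, Israel J.
Math. 51 (1985), 90--120.

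\bibitem{Iv} N.~V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math.
Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{Paris} L.~Paris, \emph{Mapping class groups of non-orientable surfaces for
beginners}, Winter Braids Lect. Notes 1 (2014), Course no.~III, 1--17.

\bibitem{PR} L.~Paris and D.~Rolfsen, \emph{Geometric subgroups of mapping class groups},
J. Reine Angew. Math. 521 (2000), 47--83.

\bibitem{St} M.~Stukow, \emph{Dehn twists on nonorientable surfaces}, Fund. Math. 189
(2006), 117--147; arXiv:math/0601137.

\bibitem{St2} M.~Stukow, \emph{Subgroups generated by two Dehn twists on a nonorientable
surface}, arXiv:1310.3033.
\end{thebibliography}

\end{document}
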